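# A short proof of $L^\infty$-convergence to a quasi-stationary distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tough proved that a Dobrushin condition on the time reversal, or on an adjoint, of a killed Markov process gives exponential convergence in $L^\infty(\pi)$ to a quasi-stationary distribution $\pi$. We give a short, self-contained proof. The right eigenfunction is an explicit series, and one identity places the evolved density, its mean and its limit in a single short interval. All the estimates follow, two of them in improved form. An example shows that the main estimate is sharp and that one clause of the original statement needs correcting.

## 1. The theorem

Let $(P_t)$ be the sub-Markov transition semigroup of a killed Markov process on a measurable space $E$, in discrete or continuous time. Let $\pi$ be a quasi-stationary distribution, that is, a probability measure with $\pi P_t=\lambda^t\pi$ for some $\lambda\in(0,1]$. Starting from a law $\mu$, the survival probability is $\mu P_t1$ and the law conditioned on survival is
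$$\mu_t=\frac{\mu P_t}{\mu P_t1}.$$

We write $\|\cdot\|_p$ for the norm of $L^p(\pi)$, $\|\cdot\|$ for the supremum norm, and $\operatorname{osc}f=\operatorname{ess\,sup}_\pi f-\operatorname{ess\,inf}_\pi f$. Relations between functions hold $\pi$-a.e. unless stated otherwise.

Tough [T] proves his main theorem under either of two hypotheses.

**(RD) Reverse Dobrushin condition.** There are $t_0,c>0$, a sub-Markov kernel $R$ and a probability measure $\nu$ such that
$$\pi(dx)P_{t_0}(x,dy)=\pi(dy)R(y,dx),$$
and $R(y,\cdot)\ge c\,R1(y)\,\nu$ for $\pi$-a.e. $y$.

**(AD) Adjoint Dobrushin condition, with bounded density.** We have $\pi=\rho\Lambda$ for a $\sigma$-finite measure $\Lambda$, with $0\le\rho\le\bar\rho:=\|\rho\|_{L^\infty(\Lambda)}<\infty$. There are $t_0,a,c'>0$, a function $\psi>0$ with $K:=\|\psi\|\,\|1/\psi\|<\infty$, a sub-Markov kernel $\tilde P$, and a probability measure $\nu$ not mutually singular with $\pi$, such that
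$$\psi(x)\Lambda(dx)P_{t_0}(x,dy)=a\,\psi(y)\Lambda(dy)\tilde P(y,dx).$$
For $\Lambda$-a.e. $y$, we have $\tilde P1(y)>0$ and $\tilde P(y,\cdot)\ge c'\,\tilde P1(y)\,\nu$. In this case put
$$c=\frac{c'\,\nu(\rho)}{K\bar\rho}.$$

Write $v=d\nu/d\pi$ under (RD) and $v=d\nu/d\Lambda$ under (AD). The proof shows that these densities exist. Two clauses of the theorem use additional assumptions.

**(P)** For every probability measure $\mu$ with bounded density with respect to $\pi$, there is a $t$ with $\mu P_tv>0$.

**(A)** This is the assumption of Champagnat and Villemonais [CV1]. For every $x$, the function $t\mapsto P_t1(x)$ is positive and tends to $0$. There are $t_1,c_1,c_2>0$ and a probability measure $\nu_1$ such that:

- **(A1)** $P_{t_1}1(x)>0$ and $P_{t_1}(x,\cdot)\ge c_1P_{t_1}1(x)\,\nu_1$ for all $x$;
- **(A2)** $\nu_1P_t1\ge c_2P_t1(x)$ for all $x$ and $t$.

Under (A), $\lambda^{-t}P_t1$ converges uniformly to a bounded, strictly positive function $\eta$ [CV1, Proposition 2.3]. We quote this only because $\eta$ appears in Tough's statement, where it is called $h$.

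**Theorem 1.** *Assume (RD) or (AD). Then $0<c\le1$. Put $\varepsilon_t=(1-c)^{\lfloor t/t_0\rfloor}$, with $0^0=1$. There is a function $\phi\ge0$ with $\pi(\phi)=1$ and the following properties.*

**(a)** *$P_t\phi=\lambda^t\phi$ for all $t$. For each $t>0$, every eigenfunction of $P_t$ in $L^1(\pi)$ that is nonnegative, or has eigenvalue $\lambda^t$, is a multiple of $\phi$.*

**(b)** *Let $\mu=f\pi$ with $0\le f\in L^\infty(\pi)$, and put $\Delta_t=\varepsilon_t\operatorname{osc}f$. For all $t\ge0$ the density $u_t=\lambda^{-t}\,d(\mu P_t)/d\pi$ exists, and*
$$\|u_t-\mu(\phi)\|_\infty\le\Delta_t,\qquad |\lambda^{-t}\mu P_t1-\mu(\phi)|\le\Delta_t, \tag{1}$$
$$\Big\|\frac{d\mu_t}{d\pi}-1\Big\|_\infty\le\frac{\Delta_t}{\mu(\phi)-\Delta_t}\qquad\text{if }\mu(\phi)>\Delta_t, \tag{2}$$
$$\Big\|\frac{d\mu_t}{d\pi}-1\Big\|_\infty\le\frac{\|\phi\|_\infty\,\Delta_t}{\mu(\phi)}\qquad\text{if }\phi\in L^\infty(\pi)\text{ and }\mu(\phi)>0. \tag{3}$$

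**(c)** *Under (P), $\phi>0$ a.e. Hence (2) applies for all large $t$ whenever $\mu\neq0$.*

**(d)** *Under (A), $\phi=\eta$ a.e. and $\|\phi\|_\infty\le1/(c_1c_2)$. Hence (3) applies for all $t$ whenever $\mu\ne0$.*

## 2. Previous work and what is new

**The original statement.** Theorem 1 is [T, Theorem 3.3] under (RD) and [T, Theorem 2.9] under (AD), with the same constant $c$. There are two improvements.

- Estimate (2) is half the bound in [T].
- Under (A), [T] obtains the bound $Ce^{-\gamma t}\|f\|_\infty/\mu(\eta)$ for $t\ge T$. There $C$ and $T$ are unspecified, and $\gamma$ is the smaller of $\gamma_0=-t_0^{-1}\log(1-c)$ and the total variation rate of [CV1]. For $c<1$, part (d) gives this bound with $\gamma=\gamma_0$, $T=0$ and $C=1/(c_1c_2(1-c))$. For $c=1$ the error vanishes for $t\ge t_0$.

There are also two necessary corrections. Uniqueness in (a) is printed in [T] for $t\ge0$, but $P_0$ is the identity. The conclusion of (c) is printed as $\phi\in L^\infty_{>0}(\pi)$, whereas the proof in [T] concludes $\phi\in L^1_{>0}(\pi)$, as we do. Section 4 shows that boundedness can fail.

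**The original proof.** The proof in [T] is the only one I know of. It constructs two auxiliary semigroups, on $L^\infty(\pi)$ and on measures, proves that they are dual, and relates them to $P_t$ and $R$. It obtains a stationary measure from a contraction estimate and Banach's fixed point theorem, and converts total variation convergence into an $L^\infty$ estimate by duality. Uniqueness of the eigenfunction uses a separate lemma on positive and negative parts. These are statements 4.1–4.7 of [T]. The clause under (A) also uses a quantitative theorem from [CV2].

One could replace the fixed point part by a short proof of Doeblin's theorem, such as that of [CM, Theorem 2.1]. That route still needs a contraction estimate, a Cauchy sequence, and the conversion to $L^\infty$.

**The proof given here.** We subtract a rank-one operator from $\lambda^{-t_0}P_{t_0}$ and expand the powers exactly. The estimates are then read off from positivity. No auxiliary semigroup, duality or fixed point theorem is needed, and no convergence estimate is imported.

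The ingredients have precedents. The minorisation (M) below is implicit in [T, Propositions 4.2 and 4.6, Theorem 5.1]. Subtracting it is Doeblin's device, also used in [T, Proposition 4.5]. Series in a residual kernel are classical [N, Chapter 5]; see also [S], [HL] and [CKO]. In that theory the powers of the kernel are governed by a renewal equation. Here the minorising measure is the eigenmeasure $\pi$ itself, so the renewal sequence is constant. The contribution of this note is that the resulting identity (6) yields the whole theorem directly.

## 3. Proof of Theorem 1

Put $S_t=\lambda^{-t}P_t$. Since $\pi S_t=\pi$, we have $\pi(S_t|g|)=\pi(|g|)$ for every measurable $g$. So $S_t$ is a well-defined positive operator of norm one on $L^1(\pi)$, and it preserves integrals.

### Step 1. The hypothesis in forward form

We claim that there is a constant multiple $w\ge0$ of $v$, with $\pi(w)=c>0$, such that
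$$\pi(dx)S_{t_0}(x,dy)\ge w(x)\,\pi(dx)\,\pi(dy). \tag{4}$$

*Under (RD).* Integrating out $x$ in the defining identity gives $R1=\lambda^{t_0}$ a.e. Hence $\pi(dx)S_{t_0}(x,dy)\ge c\,\nu(dx)\pi(dy)$. Integrating out $y$ shows that $\nu\ll\pi$, so (4) holds with $w=cv$.

*Under (AD).* If $\Lambda(B)=0$, the defining identity gives $\tilde P(y,B)=0$ for $\Lambda$-a.e. $y$, so $\nu(B)=0$. Thus $v$ exists and $\rho\nu=v\pi$. Also $\nu(\rho)>0$, since otherwise $\nu$ is carried by the $\pi$-null set $\{\rho=0\}$. Put $\sigma(dy)=a\psi(y)\tilde P1(y)\Lambda(dy)$ and multiply the defining identity by $\rho(x)/\psi(x)$:
$$\pi(dx)P_{t_0}(x,dy)=\frac{\rho(x)}{\psi(x)}\,a\psi(y)\Lambda(dy)\tilde P(y,dx)\ \ge\ \frac{c'}{\|\psi\|}\,v(x)\pi(dx)\,\sigma(dy). \tag{5}$$
Integrating out $x$ in the equality gives $\lambda^{t_0}\pi\le\bar\rho\,\|1/\psi\|\,\sigma$. Inserting this in the right side gives (4) with $w=c'v/(K\bar\rho)$, and $\pi(w)=c$.

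In both cases, testing (4) against $\mathbf 1_B(x)g(y)$ for all $B$ gives
$$S_{t_0}g\ge\pi(g)\,w\qquad\text{for }0\le g\in L^1(\pi). \tag{M}$$
Taking total masses in (4) gives $c\le1$.

### Step 2. The identity

Define a bounded operator on $L^1(\pi)$ by $Ng=S_{t_0}g-\pi(g)w$. It is positive by (M), and $\pi(Ng)=(1-c)\pi(g)$. Set
$$\phi=\sum_{k\ge0}N^kw,\qquad \phi_n=\sum_{0\le k<n}N^kw.$$
Then $\phi\ge w\ge0$ and $\pi(\phi)=\sum_kc(1-c)^k=1$.

Call $g$ a *probability density* if $g\ge0$ and $\pi(g)=1$. For such a $g$, and $t=nt_0+r$ with $0\le r<t_0$,
$$\boxed{\,S_tg=\phi_n+N^nS_rg,\qquad \phi=\phi_n+N^n\phi.\,} \tag{6}$$
The first formula follows by induction on $n$, because $S_{t+t_0}g=w+NS_tg$ and $\phi_{n+1}=w+N\phi_n$. The second is the series split at its $n$th term.

*Both remainders in (6) are nonnegative and have $\pi$-integral $(1-c)^n=\varepsilon_t$.*

### Step 3. The conclusions

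**(a)** By (6), $\|S_tg-\phi\|_1\le2\varepsilon_t$ for every probability density $g$. By linearity,
$$S_tg\to\pi(g)\phi\quad\text{in }L^1(\pi),\qquad\text{for every }g\in L^1(\pi). \tag{7}$$
Hence $S_s\phi=\lim_tS_{s+t}1=\phi$. If $s>0$ and $S_sg=g$, then $g=\lim_kS_{ks}g=\pi(g)\phi$. If $g\ge0$ is nonzero and $S_sg=\alpha g$, integration gives $\alpha=1$, which is the previous case.

**(b)** Let $m$ and $M$ be the essential infimum and supremum of $f$. Since $m\pi\le\mu\le M\pi$, each remainder in (6) has $\mu$-integral in $[m\varepsilon_t,M\varepsilon_t]$. So the interval
$$I=\mu(\phi_n)+[m\varepsilon_t,\,M\varepsilon_t],$$
which has length $\Delta_t$, contains $\mu(\phi)$ and contains $\mu(S_tg)$ for every probability density $g$.

The density $u_t$ exists because $\mu S_t\le M\pi$. Taking $g=\mathbf 1_B/\pi(B)$ shows that the average of $u_t$ over every set $B$ of positive measure lies in $I$. Hence $u_t\in I$ a.e. Thus
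$$u_t,\qquad \pi(u_t)=\lambda^{-t}\mu P_t1,\qquad \mu(\phi)$$
all lie in $I$. This proves (1). When $\pi(u_t)>0$, it also gives
$$\Big\|\frac{d\mu_t}{d\pi}-1\Big\|_\infty=\frac{\|u_t-\pi(u_t)\|_\infty}{\pi(u_t)}\le\frac{\Delta_t}{\pi(u_t)}.$$
Now (2) follows from $\pi(u_t)\ge\mu(\phi)-\Delta_t$, and (3) follows from $\mu(\phi)=\mu S_t\phi\le\|\phi\|_\infty\,\pi(u_t)$.

**(c)** Suppose $\pi(\phi=0)>0$, and let $\mu=\pi(\,\cdot\mid\phi=0)$. Then $\mu S_tw\le\mu S_t\phi=\mu(\phi)=0$ for all $t$. This contradicts (P).

**(d)** Taking $g=1$ in (7) gives $\phi=\eta$ a.e. Integrating (A1) against $\pi$ gives $\pi\ge c_1\nu_1$. By (A2), for every $x$,
$$1=\pi(S_t1)\ge c_1\nu_1(S_t1)\ge c_1c_2\,S_t1(x).$$
Letting $t\to\infty$ gives $\phi\le1/(c_1c_2)$. $\qquad\blacksquare$

## 4. Sharpness, and an unbounded eigenfunction

Take discrete time, $E=\{0,1,2,\dots\}$ and $\pi(x)=2^{-x-1}$. Let
$$P_1(x,\cdot)=\delta_{x-1}\quad(x\ge1),\qquad P_1(0,\cdot)=\tfrac12\pi .$$
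Then $\pi P_1(y)=\pi(y+1)+\frac14\pi(y)=\frac34\pi(y)$, so $\lambda=\frac34$. The reverse kernel is
$$R(y,\cdot)=\tfrac12\delta_{y+1}+\tfrac14\delta_0.$$
Thus (RD) holds with $t_0=1$, $c=\frac13$ and $\nu=\delta_0$. So does (AD), with $\Lambda=\pi$, $\psi=1$, $a=1$, $\tilde P=R$ and the same $c$. Every state leads to $0$, so (P) holds.

Here $w=\frac23\mathbf 1_{\{0\}}$, $Ng(0)=0$, and $Ng(x)=\frac43g(x-1)$ for $x\ge1$. Therefore
$$\phi(x)=\tfrac23\left(\tfrac43\right)^x .$$
This function is unbounded, so (P) does not imply $\phi\in L^\infty(\pi)$.

Now fix $n$ and take $\mu=\delta_z$ with $z\ge n$. Then $\operatorname{osc}f=2^{z+1}$ and $\mu P_n=\delta_{z-n}$, so
$$u_n(z-n)=\left(\tfrac23\right)^n2^{z+1}=\Delta_n.$$
As $z\to\infty$ we have $\mu(\phi)/\Delta_n\to0$, and hence $\|u_n-\mu(\phi)\|_\infty/\Delta_n\to1$. The first bound in (1) therefore cannot be multiplied by any constant smaller than $1$.

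## 5. Arbitrary initial laws

Tough extends his theorem to all initial laws under further hypotheses [T, Theorems 2.13 and 3.6]. For completeness we derive this extension too. As in [T], the idea is to restart once the law is dominated by a multiple of $\pi$.

**Corollary 2.** *Assume (RD) or (AD), and suppose that for some $t_2>0$ and $D<\infty$,*
$$S_{t_2}(x,\cdot)\le D\pi\qquad\text{for every }x. \tag{U}$$
*Then $h=S_{t_2}\phi$ is a version of $\phi$ that satisfies $0\le h\le D$ and $P_th=\lambda^th$ everywhere. For every probability measure $\mu$ and every $t\ge t_2$, estimates (1)–(3) hold with $h$ in place of $\phi$ and with $\Delta_t=D\varepsilon_{t-t_2}$.*

*Suppose also that (A1) holds and $b:=c_1\nu_1(h)>0$. Then for every $\mu$ and every $t\ge t_1+t_2$,*
$$\Big\|\frac{d\mu_t}{d\pi}-1\Big\|_\infty\le\frac{\Delta}{\max(b-\Delta,\ b/D)},\qquad \Delta=D\varepsilon_{t-t_1-t_2}. \tag{8}$$
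*In particular, there is a $T$, independent of $\mu$, such that the left side is at most $\varepsilon_{t-T}$ for $t\ge T$.*

*Proof.* By (U), $h\le D$ and $S_{t_2}(x,\cdot)\ll\pi$ for every $x$. So $S_th=S_{t_2}S_t\phi=h$ everywhere. Apply Theorem 1(b) at time $t-t_2$ to the measure $\mu S_{t_2}$. Its density lies in $[0,D]$, and $\mu S_{t_2}\phi=\mu(h)$. This proves the first part.

By (A1), $\mu_{t_1}\ge c_1\nu_1$, so $\mu_{t_1}(h)\ge b$. Applying the first part to $\mu_{t_1}$ at time $t-t_1$ gives (8). Finally, take $T=t_1+t_2+kt_0$, where the integer $k\ge0$ satisfies $D^2(1-c)^k\le b$. $\blacksquare$

It remains to check that Tough's hypotheses imply those of the corollary.

**Verification of (U).** In [T], $E$ is a metric space and $\pi$ has full support. Also, $P_{t_2}g$ is lower semicontinuous for every bounded continuous $g\ge0$. One of two "anti-Dobrushin" conditions is assumed.

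*(RaD).* The reverse kernel at time $t_2$ satisfies $R^{(2)}(y,\cdot)\le C_2'\,R^{(2)}1(y)\,\pi$ a.e. As in Step 1, $R^{(2)}1=\lambda^{t_2}$. So $P_{t_2}g\le C_2\,\pi(g)$ a.e. for $g\ge0$, with $C_2=\lambda^{t_2}C_2'$.

*(AaD).* Condition (AD) holds and $t_2=t_0+s$. At time $s$ there is an adjoint identity as in (AD), with data $a_1,\psi_1,\tilde P^{(1)}$, and $\tilde P^{(1)}(y,\cdot)\le C_1\Lambda$ for $\Lambda$-a.e. $y$. Since $\sigma=(\psi\Lambda)P_{t_0}$, for $g\ge0$ we have, a.e.,
$$P_{t_2}g\le\frac{a_1C_1}{\psi_1}\,\Lambda(\psi_1P_{t_0}g)\le a_1C_1\,\|1/\psi_1\|\,\|\psi_1/\psi\|\,\sigma(g).$$
Integrating out $x$ in (5) gives $c'\nu(\rho)\,\sigma\le\lambda^{t_0}\|\psi\|\,\pi$. Hence $P_{t_2}g\le C_2\,\pi(g)$ a.e., with Tough's constant
$$C_2=\frac{\lambda^{t_0}a_1C_1\,\|\psi/\psi_1\|\,\|\psi_1/\psi\|\,\|\psi_1\|\,\|1/\psi_1\|}{c'\nu(\rho)}.$$

In either case we finish as in [T]. For bounded continuous $g\ge0$, the set $\{P_{t_2}g>C_2\pi(g)\}$ is open and $\pi$-null, hence empty. Such functions determine the order between finite Borel measures on a metric space. So (U) holds with $D=\lambda^{-t_2}C_2$.

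**Verification of $b>0$.** For uniform convergence, [T] assumes (A) or one of two conditions called (DRD) and (DAD). Each includes (A1), so $\nu_1\le\pi/c_1$.

Under (A), integrating (A2) against $\pi$ gives $\nu_1(S_t1)\ge c_2$. By (7), $b\ge c_1c_2$.

Under (DRD), respectively (DAD), $\nu_1$ is carried by a set $F$, and (RD), respectively (AD), holds with $\nu$ the normalised restriction to $F$ of $\pi$, respectively $\Lambda$. Then $w=c\mathbf 1_F/\pi(F)$. Since $\phi\ge w$, we get $b\ge c_1c/\pi(F)$. This is at least the constant $c_3=\lambda^{t_0}c_1c/\pi(F)$ used in [T].

**The constant.** We have recovered [T, Theorems 2.13 and 3.6], with $D=\lambda^{-t_2}C_2$ where the estimates there print $C_2$. The factor $\lambda^{-t_2}$ cannot be dropped. Replacing $P_t$ by $\alpha^tP_t$, with $0<\alpha<1$, leaves $u_t$, $h$ and $c$ unchanged but multiplies $C_2$ by $\alpha^{t_2}$. Letting $\alpha\to0$, the printed form of (1) would force $u_t$ to be constant for $t\ge t_2$. This fails for the two-state chain that switches state with probability $\frac14$, started from either state.
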